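\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Dense Zarankiewicz\\ and Diagonal Bipartite Ramsey Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Mubayi's theorem that, for an absolute constant
$c$, a subgraph of $K_{N,N}$ with at least $N^2/2$ edges contains $K_{t,t}$
once $N\ge c\,2^t$. The proof is an induction on $t$ whose step is a single
count of four-cycles. It yields $c=8$, where Mubayi obtained $2^{81}$ and
Person obtained $128$. In particular, the diagonal bipartite Ramsey number
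satisfies $b(t,t)\le2^{t+3}$.
\end{abstract}

\section{AI Declaration Statement}

The argument below was found and written up by Claude, an AI model. It has
not been refereed or formally verified. The ideas it takes from earlier work
are identified in Sections~\ref{sec:intro} and~\ref{sec:ideas}.

\section{Introduction}\label{sec:intro}

Write $z(m,n;t,t)$ for the largest number of edges in a $K_{t,t}$-free
subgraph of $K_{m,n}$. The counting argument of K\H{o}v\'ari, S\'os, and
Tur\'an~\cite{KST} shows that
\[
 z(N,N;t,t)\le(t-1)^{1/t}N^{2-1/t}+(t-1)N,
\]
and the right side drops below $N^2/2$ only when $N$ reaches order $t2^t$.
Mubayi~\cite[Theorem~2.1]{Mubayi} recently showed that $N\ge2^{t+81}$ is
enough to force $K_{t,t}$ at density $1/2$. We give a short proof of his
theorem, with a smaller constant.

\begin{theorem}\label{thm:half}
For all positive integers $t$ and $N\ge2^{t+3}$, every subgraph of $K_{N,N}$
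with at least $N^2/2$ edges contains $K_{t,t}$.
\end{theorem}

Other densities and unequal classes need no extra work. By
Corollary~\ref{cor:density}, for any $0<p<1$, a subgraph of $K_{m,n}$ with at
least $pmn$ edges contains $K_{t,t}$ provided that
\begin{equation}\label{eq:criterion}
 \frac{2mn}{m+n}\ge\frac{2}{(1-p)^2}\,p^{-t}.
\end{equation}
The corresponding coefficient of $p^{-t}$ in~\cite{Mubayi} is
$2^{41}[p(1-p)]^{-20}$. Person~\cite{Person} independently proved that
$\min\{m,n\}\ge128p^{-t}$ suffices when $p\le1/2$. In that range,
\eqref{eq:criterion} replaces $128$ by $8$.

The bipartite Ramsey number $b(t,t)$, first studied by Beineke and
Schwenk~\cite{BS}, is the smallest $N$ for which any two-coloring of the
edges of $K_{N,N}$ has a monochromatic $K_{t,t}$. Irving~\cite{Irving} and
Thomason~\cite{Thomason} gave upper bounds of order $t2^t$, and
Conlon~\cite{Conlon} lowered this to $(2+o(1))2^t\log_2t$. The theorems of
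Mubayi and Person give $2^{t+81}$ and $2^{t+7}$, respectively. From below,
Hattingh and Henning~\cite{HH} proved
$b(t,t)\ge(\sqrt2/\mathrm e+o(1))\,t2^{t/2}$. Applying
Theorem~\ref{thm:half} to the more frequent color gives the following.

\begin{corollary}\label{cor:ramsey}
$b(t,t)\le2^{t+3}$ for all $t\ge1$.
\end{corollary}

These results improve only the constants of~\cite{Mubayi,Person}. Our main
contribution is the proof. Mubayi selects one edge at a time and tracks a
nonlinear potential, which he controls by an entropy-type inequality,
stability estimates, and a Taylor expansion. Person iterates Conlon's
argument on logarithmically shrinking targets, using a moment estimate to
discard vertices of low degree at each round. We keep Mubayi's reduction to
the neighborhoods of an edge, but choose an induction hypothesis that is
linear in the number of edges. Such a hypothesis can simply be summed over
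all edges, and no stability estimate, pruning, or division into density
ranges is needed.

Section~\ref{sec:ideas} motivates the hypothesis and states the one-step
theorem, Theorem~\ref{thm:step}. The whole proof is in
Sections~\ref{sec:count} and~\ref{sec:main}, and it uses nothing beyond the
spectral theorem for symmetric matrices.

\section{Proof ideas}\label{sec:ideas}

\subsection{Passing to the link of an edge}

Throughout, $G$ is a bipartite graph with classes $L,R$ of sizes $m,n$ and
with $e$ edges. If $e>0$, its density is $\rho=e/(mn)$. We write $N(x)$ and
$d(x)$ for the neighborhood and degree of a vertex $x$. Following
\cite{Mubayi}, the \emph{full link} of an edge $xy$, where $x\in L$ and
$y\in R$, is the graph between $N(y)$ and $N(x)$. Let $w_{xy}$ be its number
of edges. Removing $x$ and $y$ from it leaves the \emph{residual link}. If
$G$ is $K_{k+1,k+1}$-free, then each residual link is $K_{k,k}$-free, since
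$x$ and $y$ would extend any copy of $K_{k,k}$ in it.

\subsection{Replacing a power by its tangent line}

This subsection is motivation only. Mubayi's preliminary
criterion~\cite[Lemma~5.2]{Mubayi} says that a $K_{k,k}$-free graph satisfies
\[
 \rho^k\le(k-1)\Bigl(\frac1m+\frac1n\Bigr).
\]
The factor $k-1$ is the accumulated cost of removing the chosen vertices.
As he observes, the cost of one step is governed by the slope
$k\rho^{k-1}$. This is summable over $k$ at a fixed density below $1$, but
the density of a link may be close to $1$.

We avoid the difficulty by fixing $p$ and replacing $\rho^k$ with its tangent
line at $p$,
\[
 T_k(\rho)=p^{k-1}\bigl(k\rho-(k-1)p\bigr).
\]
Its slope is $kp^{k-1}$ whatever the density of the link. The identity
$\rho\cdot\rho^k=\rho^{k+1}$, on which the induction rests, survives as an
inequality in the direction we need:
\[
 \rho\,T_k(\rho)-T_{k+1}(\rho)=kp^{k-1}(\rho-p)^2\ge0.
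\]
So we aim to bound $T_k(\rho)$ by a constant multiple of $1/m+1/n$. After
denominators are cleared, this becomes the linear bound \eqref{eq:linear}
below. A related linear quantity, the excess $e-pmn$ over a fixed density,
drives the induction of Gupta, Ndiaye, Norin, and Wei~\cite{GNNW} for
ordinary Ramsey numbers.

\subsection{The one-step theorem}

The following statement carries a linear bound from the links to the graph
itself.

\begin{theorem}[One-step theorem]\label{thm:step}
Let $a,b\ge0$ and $e>0$. If every edge $xy$ of $G$ satisfies
\begin{equation}\label{eq:hyp}
 w_{xy}\le a\,d(x)d(y)+b\bigl(d(x)+d(y)\bigr),
\end{equation}
then
\begin{equation}\label{eq:step}
 \rho^2\le a\rho+b\Bigl(\frac1m+\frac1n\Bigr).
\end{equation}
\end{theorem}

We prove it with the standard comparison between closed walks of length four
and the largest eigenvalue, familiar from quasirandom graphs~\cite{CGW}. For
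earlier spectral work on the Zarankiewicz problem, see Babai and
Guiduli~\cite{BG} and Nikiforov~\cite{Nikiforov}.

\section{Counting four-cycles: Proof of (\ref{eq:step})}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $A$ be the $m\times n$ biadjacency matrix of $G$, and let
$\lambda=\|A\|=\|A^\T\|$ be its Euclidean operator norm, so that $\lambda^2$
is the largest eigenvalue of $AA^\T$. The entry $(AA^\T A)_{xy}$ counts walks
of length three from $x$ to $y$, and so equals $w_{xy}$. Hence
\[
 \sum_{xy\in E(G)}w_{xy}=\tr\bigl((AA^\T)^2\bigr)\ge\lambda^4 .
\]
Write $\one$ for an all-ones vector. The degree vectors $f=A\one$ of $L$ and
$g=A^\T\one$ of $R$ satisfy $\|f\|\le\lambda\sqrt n$ and
$\|g\|\le\lambda\sqrt m$. Summing \eqref{eq:hyp} over all edges therefore
gives
\[
 \lambda^4\le a\,f^\T\!Ag+b\bigl(\|f\|^2+\|g\|^2\bigr)
 \le a\lambda^3\sqrt{mn}+b\lambda^2(m+n).
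\]
Also $0<e=\one^\T\!A\one\le\lambda\sqrt{mn}$. Dividing the last display by
$\lambda^3\sqrt{mn}$, we get
\[
 \rho\le\frac{\lambda}{\sqrt{mn}}
 \le a+\frac{b(m+n)}{\lambda\sqrt{mn}}
 \le a+\frac{b(m+n)}{e}.
\]
Multiplying by $\rho=e/(mn)$ gives \eqref{eq:step}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The induction}

Fix $0<p<1$, and define $c_1=0$ and $c_{k+1}=(c_k+k)/p$. Then
$p^{k+1}c_{k+1}=p^kc_k+kp^k$, so
\begin{equation}\label{eq:ck}
 0\le p^kc_k=\sum_{j=1}^{k-1}jp^j<\frac{p}{(1-p)^2}.
\end{equation}

\begin{theorem}\label{thm:linear}
For every $k\ge1$, a $K_{k,k}$-free bipartite graph with class sizes
$m,n\ge0$ and $e$ edges satisfies
\begin{equation}\label{eq:linear}
 ke\le(k-1)p\,mn+c_k(m+n).
\end{equation}
\end{theorem}

\begin{proof}
The bound is trivial when $e=0$, which covers the case $k=1$. Assume it for
$k$, and let $G$ be $K_{k+1,k+1}$-free with $e>0$. Take an edge $xy$, and put
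$u=d(y)$ and $v=d(x)$. Its residual link is $K_{k,k}$-free, has class sizes
$u-1$ and $v-1$, and has $w_{xy}-(u+v-1)$ edges. By the induction hypothesis,
\begin{align*}
 kw_{xy}&\le(k-1)p(u-1)(v-1)+c_k(u+v-2)+k(u+v-1)\\
 &\le(k-1)p\,uv+(c_k+k)(u+v).
\end{align*}
Thus Theorem~\ref{thm:step} applies with $a=(k-1)p/k$ and
$b=(c_k+k)/k=pc_{k+1}/k$. Combining it with $\rho^2\ge2p\rho-p^2$, we obtain
\[
 (k+1)p\rho-kp^2\le k\rho^2-(k-1)p\rho
 \le pc_{k+1}\Bigl(\frac1m+\frac1n\Bigr).
\]
Multiplying by $mn/p$ gives $(k+1)e\le kp\,mn+c_{k+1}(m+n)$, which is
\eqref{eq:linear} for $k+1$.
\end{proof}

\subsection{Deducing a biclique from the linear bound}

\begin{corollary}\label{cor:density}
Let $0<p<1$, and let $t,m,n$ be positive integers satisfying
\eqref{eq:criterion}. Then every subgraph of $K_{m,n}$ with $e\ge pmn$ edges
contains $K_{t,t}$.
\end{corollary}

\begin{proof}
If the subgraph were $K_{t,t}$-free, then \eqref{eq:linear} and
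\eqref{eq:ck} would give
\[
 pmn\le te-(t-1)p\,mn\le c_t(m+n)<\frac{p^{1-t}}{(1-p)^2}\,(m+n),
\]
contrary to \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Apply Corollary~\ref{cor:density} with $p=1/2$ and $m=n=N$. Condition
\eqref{eq:criterion} then reads $N\ge8\cdot2^t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
L.~Babai and B.~Guiduli, Spectral extrema for graphs: the Zarankiewicz
problem, \emph{Electron. J. Combin.} \textbf{16} (2009), R123.

\bibitem{BS}
L.~W. Beineke and A.~J. Schwenk, On a bipartite form of the Ramsey problem,
\emph{Congr. Numer.} \textbf{15} (1976), 17--22.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, Quasi-random graphs,
\emph{Combinatorica} \textbf{9} (1989), 345--362.

\bibitem{Conlon}
D.~Conlon, A new upper bound for the bipartite Ramsey problem,
\emph{J. Graph Theory} \textbf{58} (2008), 351--356.

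\bibitem{GNNW}
P.~Gupta, N.~Ndiaye, S.~Norin, and L.~Wei, Optimizing the CGMS upper bound on
Ramsey numbers, arXiv:2407.19026.

\bibitem{HH}
J.~H. Hattingh and M.~A. Henning, Bipartite Ramsey theory,
\emph{Util. Math.} \textbf{53} (1998), 217--230.

\bibitem{Irving}
R.~W. Irving, A bipartite Ramsey problem and the Zarankiewicz numbers,
\emph{Glasgow Math. J.} \textbf{19} (1978), 13--26.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, On a problem of
K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{Mubayi}
D.~Mubayi, Sharper Zarankiewicz and diagonal bipartite Ramsey bounds,
arXiv:2609.32937.

\bibitem{Nikiforov}
V.~Nikiforov, A contribution to the Zarankiewicz problem,
\emph{Linear Algebra Appl.} \textbf{432} (2010), 1405--1411.

\bibitem{Person}
Y.~Person, Another proof that the two color bipartite Ramsey number is
$O(2^t)$, arXiv:2609.40288.

\bibitem{Thomason}
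A.~Thomason, On finite Ramsey numbers, \emph{European J. Combin.} \textbf{3}
(1982), 263--273.

\end{thebibliography}

\end{document}
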